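\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\renewcommand\Im{\operatorname{Im}}
\newcommand\R{{\mathbf R}}
\newcommand\C{{\mathbf C}}
\newcommand\Z{{\mathbf Z}}
\newcommand\T{{\mathbf T}}
\renewcommand\P{{\mathbf P}}
\newcommand\E{{\mathbf E}}
\newcommand\Bg{{\mathbf g}}
\newcommand\Be{{\mathbf e}}
\newcommand\Var{\operatorname{Var}}
\newcommand\tr{\operatorname{tr}}
\newcommand\CB{{\mathcal B}}
\newcommand\CE{{\mathcal E}}
\newcommand\CK{{\mathcal K}}
\newcommand\CL{{\mathcal L}}
\newcommand\CP{{\mathcal P}}
\newcommand\CQ{{\mathcal Q}}
\newcommand\CR{{\mathcal R}}
\newcommand\CS{{\mathcal S}}
\newcommand\CU{{\mathcal U}}
\newcommand\CZ{{\mathcal Z}}
\newcommand\eps{\varepsilon}
\newcommand\jz{\langle z\rangle}
\newcommand\hx{\hat\xi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
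\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{condition}{Condition}

\begin{document}

\title[Random eigenfunctions on flat tori]{Random eigenfunctions on flat tori: sharp asymptotics for the number of intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the mean, the variance and the limit law of the number of nodal intersections of a random eigenfunction on $\T^2$ with a non-straight analytic curve. The coefficients are general iid variables, and the eigenvalues are arbitrary, provided that their multiplicity $N$ tends to infinity. Under a finite fourth moment, all moments of the count are universal up to a relative error of order $1/N$, which we compute. The variance obeys the bound conjectured by Chang, Nguyen, Nguyen and Vu, but its leading constant depends on the fourth moment, and it vanishes for Bernoulli coefficients.
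\end{abstract}

\tableofcontents

\section{Introduction}

Let $f$ be a real eigenfunction of the Laplacian on $\T^2=\R^2/\Z^2$, so that $-\Delta f=\lambda^2f$ with $\lambda^2=4\pi^2m$. Its frequencies lie in
$$\CE=\{\mu\in\Z^2:|\mu|^2=m\},\qquad N=\#\CE .$$
Fix a curve of unit length, with arc-length parametrization $\gamma:[0,1]\to\R^2$. We study the number of nodal intersections
$$\CZ=\#\{t\in[0,1]:f(\gamma(t))=0\}.$$

\subsection{Deterministic results}
For analytic curves with nowhere vanishing curvature, Bourgain and Rudnick \cite{BR12} proved that $\lambda^{1-o(1)}\ll\CZ\ll\lambda$. The distribution of $\CE$ plays a large part in this subject. For almost all $m$ (among sums of two squares) its points are $\lambda^{1-\eps}$-separated \cite[Lemma 5]{BR11} and their directions equidistribute \cite{EH}. Both properties fail along some sequences with $N\to\infty$, and we shall use neither in the proofs of our asymptotic formulas.

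\subsection{Arithmetic random wave model}
Let $\CE^+$ contain one point from each pair $\pm\mu$ in $\CE$, and put $n=N/2$. Let $\xi_\mu,\xi'_\mu$, $\mu\in\CE^+$, be iid copies of a real random variable $\xi$. Put $\zeta_\mu=\xi_\mu+i\xi_\mu'$ and $\zeta_{-\mu}=\bar\zeta_\mu$. Along the curve, the random eigenfunction is
\begin{equation}\label{eq:F}
F(t)=\frac1{\sqrt{2N}}\sum_{\mu\in\CE}\zeta_\mu e^{i\theta_\mu(t)},\qquad \theta_\mu(t)=2\pi\langle\mu,\gamma(t)\rangle .
\end{equation}
We set $\CZ=0$ if all coefficients vanish. The subscript $\Bg$ refers to standard gaussian $\xi$. Define
$$w_\mu(t)=\sqrt{2/m}\,\langle\mu,\gamma'(t)\rangle,\qquad \beta_\mu=w_\mu^2-1,\qquad b_\mu=\int_0^1\beta_\mu,$$
and
$$\alpha_m=\frac1N\sum_{\mu\in\CE}\int_0^1\beta_\mu^2,\qquad
\sigma_m=\frac1N\sum_{\mu\in\CE}b_\mu^2,\qquad
\omega_m=\frac1{N^2}\sum_{\mu,\nu\in\CE}\Big(\int_0^1\beta_\mu\beta_\nu\Big)^2 .$$

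\begin{theorem}[\cite{RW,RWY}]\label{thm:RW}
If $\gamma$ is smooth with nowhere vanishing curvature, then
$$\E_\Bg\CZ=\sqrt{2m},\qquad \Var_\Bg\CZ=\sigma_m\frac mN+O\Big(\frac m{N^{3/2}}\Big).$$
\end{theorem}

Rossi and Wigman \cite{RoW} proved a central limit theorem in the gaussian case when $\sigma_m\gg1$. They also treated \emph{static} curves such as circles, for which every $b_\mu$ vanishes. For these curves and well separated $\CE$, they showed that $\Var_\Bg\CZ\sim\omega_mm/4N^2$ and that the limit law is not gaussian.

\subsection{More general random waves and our main results}
Chang, Nguyen, Nguyen and Vu obtained the following universality theorem.

\begin{theorem}[\cite{CNNV}]\label{thm:CNNV}
Let $\gamma$ be analytic with nowhere vanishing curvature. Let $\xi$ have mean zero and variance one, and suppose that it is bounded away from $0$ or has a bounded density near $0$. Then for almost all $m$ and each fixed $k$, there is $c>0$ such that
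$$\E\CZ^k=\E_\Bg\CZ^k+O(\lambda^kN^{-c}),\qquad \Var\CZ\ll\lambda^2N^{-c}.$$
If $\xi$ has a bounded density, this holds for all $m$.
\end{theorem}

(A moment of order above two has to be understood here; see Remark \ref{rem:heavy}.) They conjectured that the variance is as small as in Theorem \ref{thm:RW}. Starting from Theorem \ref{thm:CNNV}, Nguyen \cite{Ng} proved nearly exponential concentration of $\CZ$ for bounded or log-Sobolev coefficients, with the same restrictions on $m$. For random trigonometric polynomials, the variance of the number of roots is known to depend on the fourth moment \cite{BCP,DNN}. A similar dependence for toral nodal length was suggested in \cite{KSW}.

We work under the following two assumptions.

\begin{condition}\label{c:curve}
The curve $\gamma$ is real analytic on $[0,1]$ and is not a line segment.
\end{condition}

\begin{condition}\label{c:xi}
The law of $\xi$ is fixed, with mean zero and variance one.
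\end{condition}

Thus inflection points and arbitrary atoms are allowed. All our results hold along \emph{every} sequence of $m$ with $N\to\infty$. Put
$$\kappa=\E\xi^4,\qquad \ell_k=\E\big[\xi^2\min(1,|\xi|/\sqrt N)^{k-2}\big].$$
Then $1/N\ll\ell_4=o(1)$, and $\ell_4\ll N^{1-p/2}$ if $\E|\xi|^p<\infty$ with $2\le p\le4$.

\begin{theorem}[universality]\label{thm:A}
Under Conditions \ref{c:curve} and \ref{c:xi}, for each fixed $k$,
$$\E\CZ^k=\E_\Bg\CZ^k+O(\lambda^k\ell_4)=(2m)^{k/2}\big(1+O(\ell_4)\big),\qquad \Var\CZ\ll m\ell_4 .$$
\end{theorem}

So one can take $c=1$ in Theorem \ref{thm:CNNV} when $\kappa<\infty$, and the conjectured variance bound holds. The next theorem identifies the terms of order $1/N$.

\begin{theorem}[sharp asymptotics]\label{thm:B}
Assume Conditions \ref{c:curve} and \ref{c:xi}, and $\kappa<\infty$. Then
\begin{align}
\E\CZ&=\sqrt{2m}\Big(1-\frac{(\kappa-3)\alpha_m}{16N}+o\Big(\frac1N\Big)\Big),\label{eq:mean}\\
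\Var\CZ&=\frac{\kappa-1}2\,\sigma_m\frac mN+o\Big(\frac mN\Big),\label{eq:var}\\
\E\CZ^k-\E_\Bg\CZ^k&=\frac{(2m)^{k/2}}N\Big(\frac{k(\kappa-3)}{16}\big(2(k-1)\sigma_m-\alpha_m\big)+o(1)\Big).\label{eq:mom}
\end{align}
If $\kappa>1$ and $\sigma_m\gg1$, then $(\CZ-\E\CZ)/\sqrt{\Var\CZ}$ converges in law to a standard gaussian. If $\E\xi^6<\infty$, the error terms in \eqref{eq:mean} and \eqref{eq:var} may be replaced by $O(N^{-2})$ and $o(mN^{-3/2})$ respectively.
\end{theorem}

To see the size of the constants, let $\Be_\mu$ and $\Be(t)$ be the unit vectors whose arguments are twice those of $\mu$ and $\gamma'(t)$. Then $\beta_\mu(t)=\langle\Be_\mu,\Be(t)\rangle$. With
$$\Gamma=\int_0^1\Be(t)\Be(t)^{\mathsf T}dt,\qquad \Sigma_m=\frac1N\sum_{\mu\in\CE}\Be_\mu\Be_\mu^{\mathsf T},$$
we have $\alpha_m=\tr(\Gamma\Sigma_m)$ and $\omega_m=\tr((\Gamma\Sigma_m)^2)$. The matrix $\Gamma$ is positive definite by Condition \ref{c:curve}, and $\tr\Sigma_m=1$. Hence $\alpha_m\asymp\omega_m\asymp1$. In particular the exponent $c=1$ is optimal for every curve as soon as $\kappa\ne3$.

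The main term in \eqref{eq:var} degenerates when $\sigma_m\to0$ or $\kappa=1$. Close pairs of lattice points then become visible, through
$$I_{\mu\nu}=\int_0^1(w_\mu w_\nu-1)e^{i(\theta_\mu-\theta_\nu)}dt,\qquad \Pi_m=\sum_{\mu,\nu\in\CE,\ \mu\ne\pm\nu}|I_{\mu\nu}|^2 .$$
By Lemmas \ref{lem:curve} and \ref{lem:sums} below, $\Pi_m\ll N^\eps$ for all $m$. If $\CE$ is $\lambda^{1/2}$-separated, as it is for almost all $m$, then $\Pi_m\ll N^{-A}$ for every $A$.

\begin{theorem}[second order]\label{thm:C}
Assume Conditions \ref{c:curve} and \ref{c:xi}, and $\E\xi^6<\infty$.
\begin{enumerate}[(i)]
\item If $\kappa>1$, then
$$\Var\CZ\sim\frac{\kappa-1}2\,\sigma_m\frac mN+\Big(\frac{(\kappa-1)^2}{16}\,\omega_m+\Pi_m\Big)\frac m{N^2}.$$
\item If $\gamma$ is static, $\Pi_m\to0$ and $\Sigma_m\to\Sigma$, then
$$\frac{N(\CZ-\E\CZ)}{\sqrt{2m}}\longrightarrow\frac{\kappa-1}8\big(\tr(\Gamma\Sigma)-\langle\Gamma X,X\rangle\big)$$
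in law, where $X$ is a centred gaussian vector with covariance $\Sigma$.
\item If $\kappa=1$, that is, if $\xi=\pm1$ is Bernoulli, then for some $c>0$
$$\Var\CZ=\big(\Pi_m+O(N^{-c})\big)\frac m{N^2}\ll\frac m{N^{2-\eps}}.$$
\end{enumerate}
\end{theorem}

Part (i) has no exceptional curves or eigenvalues. For analytic curves it therefore includes the two cases left open in \cite[Section 1.4]{RoW} for gaussian coefficients. The exponent $2$ in (iii) cannot be improved for all $m$ (Remark \ref{rem:bern}). For typical $m$, part (iii) gives only an upper bound, and we do not find the true order. We also do not treat segments or tori of higher dimension.

The paper is organized as follows. Section \ref{s:support} states an expansion of $\CZ$ and the ingredients of its proof. These are a deterministic bound for the number of zeros (Section \ref{s:det}), estimates for a Fourier transform at large and at small frequencies (Sections \ref{s:large} and \ref{s:small}), and two lemmas on lattice points (Section \ref{s:lattice}). Section \ref{s:kac} passes from the Fourier transform to $\CZ$, and Section \ref{s:main} concludes.

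\medskip
{\bf Notation.} The parameter $N$ is always sufficiently large. Implied constants may depend on $\gamma$, on the law of $\xi$, and on fixed parameters such as $k,A,C,K,\eps$. By the divisor bound, $\lambda\ge N^C$ for every fixed $C$. We write $\|X\|=(\E|X|^2)^{1/2}$, and identify $\Z^2$ with $\Z[i]$. Integrals in $s,t$ are over $[0,1]$ unless stated otherwise.

\section{Supporting lemmas}\label{s:support}

\subsection{The expansion}
Put $\chi_\mu=\frac12|\zeta_\mu|^2-1$, so that $\E\chi_\mu=0$ and $\E\chi_\mu^2=(\kappa-1)/2$. Define
\begin{gather*}
\CL=\frac1N\sum_{\mu\in\CE^+}b_\mu\chi_\mu,\qquad
\CP=\frac1{4N}\sum_{\mu,\nu\in\CE,\ \mu\ne\pm\nu}I_{\mu\nu}\zeta_\mu\bar\zeta_\nu,\\
\CU=-\frac1{2N^2}\sum_{\mu,\nu\in\CE^+,\ \mu\ne\nu}\Big(2b_\mu+2b_\nu+\int\beta_\mu\beta_\nu\Big)\chi_\mu\chi_\nu .
\end{gather*}

\begin{theorem}\label{thm:exp}
Assume Conditions \ref{c:curve} and \ref{c:xi}, and $\kappa<\infty$. Then
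$$\frac{\CZ-\E\CZ}{\sqrt{2m}}=\CL+\CU+\CP+\CR,\qquad \E\CR^2=o(1/N).$$
Moreover $\E\CR^2=o(N^{-2})$ if $\E\xi^6<\infty$, and $\E\CR^2\ll N^{-2-c}$ for some $c>0$ if $\E\xi^8<\infty$.
\end{theorem}

\subsection{Deterministic ingredients}

\begin{lemma}\label{lem:curve}
There is $a\in(0,1)$ such that, for all intervals $J\subset[0,1]$, all $x\in\R^2$ and all $h\in C^1[0,1]$,
$$\Big|\int_Jh(t)e^{2\pi i\langle x,\gamma(t)\rangle}dt\Big|\ll\|h\|_{C^1}(1+|x|)^{-a}.$$
For each unit vector $e$ and $0<\eta<1$, the set $\{t:|\langle e,\gamma'(t)\rangle|\le\eta\}$ is covered by $O(1)$ intervals of length $\eta^a$.
\end{lemma}

\begin{proof}
Each function $\langle e,\gamma'\rangle$ is analytic and non-constant. By compactness, $S^1\times[0,1]$ is covered by finitely many boxes, on each of which $|\langle e,\gamma^{(j)}(t)\rangle|\gg1$ for some $j\ge2$. The first claim now follows from van der Corput's lemma \cite[Chapter VIII]{St}. On such a box, the sublevel set has $O(1)$ components by Rolle's theorem. Each has length $O(\eta^{1/(j-1)})$, as one sees by taking a finite difference of order $j-1$.
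\end{proof}

We shall use Jarn\'ik's observation \cite{Ja} that
\begin{equation}\label{eq:jarnik}
\text{any three distinct points of }\CE\cup\{0\}\text{ have diameter}\gg\lambda^{1/3}.
\end{equation}
Indeed, the product of the sides of a lattice triangle with circumradius $\sqrt m$ is at least $2\sqrt m$. Next, let
$$M_k=\sum_{\nu_1,\dots,\nu_k\in\CE}(1+|\nu_1+\dots+\nu_k|)^{-a},$$
and let $M_k^*$ be the part of this sum with $\nu_1+\dots+\nu_k\ne0$.

\begin{lemma}\label{lem:sums}
With $c_0=a/10$ we have
$$M_2^*\ll N^\eps,\quad M_2\ll N,\quad M_4^*\ll N^{2-c_0},\quad M_4\ll N^2,\quad M_6\ll N^{4-c_0}.$$
A quadruple in $\CE$ with sum zero consists of two antipodal pairs.
\end{lemma}

Call $(\nu_1,\dots,\nu_K)\in\CE^K$ \emph{$H$-independent} if $|\sum k_j\nu_j|>H$ for all integers $|k_j|\le H$ that are not all zero.

\begin{lemma}\label{lem:indep}
For fixed $K$ and $C$, all but $o(N^K)$ tuples in $\CE^K$ are $N^C$-independent.
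\end{lemma}

\begin{theorem}\label{thm:det}
For each fixed $A>0$ there is a set $\CB\subset[0,1]$ with the following property. Let $f=\sum_{\nu\in\CE\cup\{0\}}a_\nu e^{i\theta_\nu}$, with complex coefficients that are not all zero. Then $f$ has $O(\lambda)$ zeros in $[0,1]$, $O(\lambda N^{-A})$ zeros in $\CB$, and $O(N^2)$ zeros within distance $1/\lambda$ of any point of $[0,1]\setminus\CB$.
\end{theorem}

\subsection{Truncation}\label{ss:trunc}
Let $d=\E\xi^2\mathbf 1_{|\xi|>\sqrt N}$, so that $d\le\ell_k$ for all $k$. The variable $\xi\mathbf 1_{|\xi|\le\sqrt N}$ has mean at most $d/\sqrt N$ in absolute value. We make its mean zero by replacing it with one of $\pm\sqrt N$ on an independent event of probability at most $d/N$. The result has variance $1+O(d)$. Dividing by the standard deviation gives a variable $\hx$ with
\begin{equation}\label{eq:trunc}
\E\hx=0,\qquad\E\hx^2=1,\qquad|\hx|\le2\sqrt N,\qquad\E|\hx|^k\ll N^{k/2-1}\ell_k,
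\end{equation}
and $\hx\to\xi$ in $L^2$. Apply this construction to every coefficient. With probability $1-O(d)$ the function $F$ is only multiplied by a constant, so $\CZ$ is unchanged.

\emph{In the rest of this section, and in Sections \ref{s:large}, \ref{s:small} and \ref{s:kac}, the coefficients are copies of $\hx$.} We write $\varphi(y)=\E e^{iy\hx}$ and $\hat\kappa=\E\hx^4$.

\subsection{The Fourier transform}
Let $G=\sqrt2F'/\lambda$. For $z=(u,v)\in\R\times\C$ put
$$D(z)=\int e^{i(uF(t)+vG(t))}dt,\qquad D^+(z)=\frac{D(z)+D(-z)}2,\qquad\Phi_0(z)=e^{-(u^2+v^2)/2}.$$
We have $uF+vG=\sum_{\mu\in\CE^+}Y_\mu$, where
\begin{equation}\label{eq:Y}
Y_\mu=\frac{\zeta_\mu g_\mu+\zeta_{-\mu}g_{-\mu}}{\sqrt{2N}}=y_\mu\xi_\mu+y_\mu'\xi_\mu',\qquad g_\mu=(u+ivw_\mu)e^{i\theta_\mu}.
\end{equation}
Here $y_\mu=n^{-1/2}(u\cos\theta_\mu-vw_\mu\sin\theta_\mu)$ and $y_\mu^2+y_\mu'^2=(u^2+v^2w_\mu^2)/n$. Since $w_\mu^2+w_{i\mu}^2=2$, we also have $\sum_{\CE^+}\beta_\mu=0$ and $\sum_{\CE^+}(y_\mu^2+y_\mu'^2)=u^2+v^2$.

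\begin{theorem}[large frequencies]\label{thm:large}
Fix $A,C>0$ and $0<\eps<1/2$. For $z\in\R^2$ with $N^\eps\le|z|\le N^C$ we have $\|D(z)\|\ll N^{-A}$.
\end{theorem}

For small frequencies, let $T=N^\eps$ and
$$\Lambda=\{z\in\R\times\C:|z|\le T,\ |\Im v|\le2\}.$$
Put $W^0_\mu=(u^2+v^2w_\mu^2)\chi_\mu/n$. With all sums over $\CE^+$, define the polynomials
\begin{align*}
q_0(z)&=\frac{\hat\kappa-3}{8N^2}\sum_\mu\int(u^2+v^2w_\mu^2)^2,\\
q_1(z)&=-\frac12\sum_\mu\int W^0_\mu-\frac12\sum_{\mu\ne\nu}\int Y_\mu Y_\nu+\frac18\sum_{\mu\ne\nu}\int W^0_\mu W^0_\nu .
\end{align*}

\begin{theorem}[small frequencies]\label{thm:small}
Let $\eps$ be sufficiently small in terms of $c_0$. For $z\in\Lambda$,
\begin{align}
|\E D^+-\Phi_0|&\ll\ell_4e^{-|z|^2/10},\label{eq:s1}\\
\|D^+-\E D^+\|&\ll\sqrt{\ell_4}\,e^{-|z|^2/10}+N^{-3/4}.\label{eq:s2}
\end{align}
If $\kappa<\infty$, then also
\begin{align}
|\E D^+-\Phi_0(1+q_0)|&\ll\ell_6e^{-|z|^2/10},\label{eq:s3}\\
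\|D^+-\E D^+-\Phi_0q_1\|&\ll\sqrt{\ell_8}\,e^{-|z|^2/10}+N^{-1/5}\sqrt{\ell_6}+N^{-1-c_0/5}.\label{eq:s4}
\end{align}
\end{theorem}

\section{Proof of Theorem \ref{thm:det}: the deterministic bound}\label{s:det}

We construct a factorized differential operator that annihilates $f$, in the classical manner of P\'olya \cite{Po}, and show that its coefficients are $O(\lambda)$.

Choose $\eta$ with $N^5\eta^a=N^{-A}$. Enumerate $\CE\cup\{0\}$ as $\nu_1,\dots,\nu_{N+1}$, with coefficients $a_j$. We order and normalize so that $a_{N+1}=1=\max|a_j|$. Let $\CB$ be the set of $t$ such that
$$|\langle\nu_j-\nu_l,\gamma'(t)\rangle|\le\eta|\nu_j-\nu_l|\quad\text{for some }j\ne l .$$
This set does not depend on $f$. By Lemma \ref{lem:curve} it is covered by $O(N^2)$ intervals of length $\eta^a$.

Fix $t_0\in[0,1]\setminus\CB$. Put $p_j^0=i\theta_{\nu_j}'$, and for $j,l>k$ define recursively
$$d^k_{jl}=p^k_j-p^k_l,\qquad p_j^k=p_j^{k-1}+(d_{jk}^{k-1})'/d_{jk}^{k-1}.$$
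On a complex disc about $t_0$ of radius $r\asymp\eta$ we have $\eta|\nu_j-\nu_l|\le|d^0_{jl}|\ll|\nu_j-\nu_l|$. We claim that for $k\le N$, on the disc of radius $r(1-k/2N)$, the $p_j^k$ are holomorphic and
\begin{equation}\label{eq:ind}
|p_j^k-p_j^0|\le k\lambda^{1/4},\qquad|d^k_{jl}-d^0_{jl}|\le k\lambda^{-1/4}|\nu_j-\nu_l| .
\end{equation}
Assume this for $k-1$, and drop that superscript. Then $\frac12\eta|\nu_j-\nu_l|\le|d_{jl}|\ll|\nu_j-\nu_l|$. On the next disc, Cauchy's estimate gives $|d_{jl}'|\ll N\eta^{-1}|\nu_j-\nu_l|$. So the increment of $p_j$ is $O(N\eta^{-2})$. The increment of $d_{jl}$ is
$$\frac{d_{jk}'}{d_{jk}}-\frac{d_{lk}'}{d_{lk}}=\frac{d_{jl}'d_{lk}-d_{lk}'d_{jl}}{d_{jk}d_{lk}}\ll N\eta^{-3}\frac{|\nu_j-\nu_l|}{|\nu_j-\nu_k|}.$$
By \eqref{eq:jarnik}, after interchanging $j$ and $l$ if necessary, we have $|\nu_j-\nu_k|\gg\lambda^{1/3}$. Since $\lambda$ exceeds every power of $N$, the claim follows.

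Now put $f_0=f$ and $f_k=\lambda^{-1}(f_{k-1}'-p_k^{k-1}f_{k-1})$. By induction,
$$f_k=\sum_{j>k}a_je^{i\theta_{\nu_j}}\prod_{l\le k}\frac{d_{jl}^{l-1}}{\lambda},$$
because the $j$-th term has logarithmic derivative $p_j^k$. Hence $f_{N+1}=0$ and $|f_N(t_0)|\ge\lambda^{-2N}$. The vector $V=(f_0,\dots,f_N)$ solves a linear system $V'=MV$, where $M$ is bidiagonal with entries $O(\lambda)$. By Gronwall's inequality,
$$|f(s)|\ll|V(t_0)|\qquad\text{for }|s-t_0|\le5/\lambda .$$
Let $S=|f(s_0)|$ be the maximum of $|f|$ on the disc $|s-t_0|\le1/\lambda$. Cauchy's estimate on discs whose radii decrease in steps of $1/N\lambda$ gives $|V(t_0)|\le e^{O(N\log N)}S$. In particular $S\ge\lambda^{-3N}$. Jensen's formula, centred at $s_0$, now shows that $f$ has $O(N\log N)$ zeros in $|s-t_0|\le1/\lambda$.

Finally let $h=N^3\eta^a$, which exceeds the measure of $\CB$. Any interval $J\subset[0,1]$ of length $h$ contains a point $t_0\notin\CB$. On the disc $|s-s_0|\le4h$ we have $|f|\le(N+1)e^{O(\lambda h)}$. So Jensen's formula bounds the number of zeros in $J$ by $O(\lambda h+N\log\lambda)=O(\lambda h)$. It remains to cover $[0,1]$ by $O(1/h)$ such intervals, and $\CB$ by $O(N^2)$ of them. \qed

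\section{Proof of Theorem \ref{thm:large}: large frequencies}\label{s:large}

As in Bourgain's work \cite{Bo}, we draw randomness from the position of the point. Our bound on the characteristic function follows Hal\'asz \cite{Ha}.

Let $q(y)=1-|\varphi(y)|^2=\E(1-\cos(y\Delta))$, where $\Delta$ is the difference of two independent copies of $\hx$. The function $q$ is $2$-Lipschitz. Keeping only the factors that come from the $\xi_\mu$, we get
\begin{equation}\label{eq:L1}
\|D(z)\|^2\le\iint\exp\Big(-\frac12\sum_{\mu\in\CE^+}q\big(y_\mu(s)-y_\mu(t)\big)\Big)ds\,dt .
\end{equation}

Let $\eta=N^{(\eps-1)/2}$. We first show that for $R\ge N^{\eps-1/2}$ and $x\in\R$,
\begin{equation}\label{eq:L2}
\operatorname{meas}\{\theta\in[0,2\pi]:q(R\cos\theta-x)\le3\eta^2\}\ll N^{-\eps/4}.
\end{equation}
Since $\hx\to\xi$ in $L^2$, there is a fixed $C_1$ such that $C_1^{-1}\le|\Delta|\le C_1$ with probability at least $C_1^{-1}$. Condition on this event. If $q(y)\le3\eta^2$, then by Markov's inequality $y\Delta$ lies within $O(\eta)$ of $2\pi\Z$ with probability at least $1/2$. For fixed $\Delta$ and $y=R\cos\theta-x$, this confines $\cos\theta$ to $O(1+R)$ intervals of length $O(\eta/R)$. Their total length is $O(N^{-\eps/2})$, so $\theta$ lies in a set of measure $O(N^{-\eps/4})$. Fubini's theorem gives \eqref{eq:L2}.

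Fix $t$, and split $[0,1]$ into intervals $J$ of length $\asymp N^{-C-2}$. Fix $J$ and a point $s_J\in J$. The set $\CS=\{\mu\in\CE^+:w_\mu(s_J)^2\ge1\}$ has at least $n/2$ elements. For $\mu\in\CS$ and $s\in J$,
$$y_\mu(s)=R_\mu\cos(\theta_\mu(s)+\psi_\mu)+O(N^{-2}),\qquad R_\mu e^{i\psi_\mu}=n^{-1/2}(u+ivw_\mu(s_J)),$$
and $R_\mu\ge N^{\eps-1/2}$. Define
$$h_\mu(\theta)=\min\Big(1,\max\big(0,\,3-\eta^{-2}q(R_\mu\cos(\theta+\psi_\mu)-y_\mu(t))\big)\Big).$$
This function has Lipschitz constant $O(N^{C+1})$, and its mean is $O(N^{-\eps/4})$ by \eqref{eq:L2}.

Fix an integer $K\ge8A/\eps$. The Fej\'er mean of $h_\mu$ of degree $H_1=N^{C+2A+2}$ approximates it uniformly within $O(N^{-2A})$. Take $H=N^{C_2}\ge H_1$, with $C_2$ so large that $H_1^KN^{C+2}H^{-a}\le N^{-2A}$. Let $(\nu_1,\dots,\nu_K)\in\CS^K$ be $H$-independent. We multiply out the Fej\'er means and apply Lemma \ref{lem:curve} to each non-constant term. This gives
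\begin{equation}\label{eq:L3}
\frac1{|J|}\int_J\prod_{j=1}^Kh_{\nu_j}(\theta_{\nu_j}(s))\,ds\ll N^{-K\eps/4}+N^{-2A}\ll N^{-2A}.
\end{equation}

Call $s\in J$ bad if $\sum_{\mu\in\CS}h_\mu(\theta_\mu(s))>n/4$. Raise this inequality to the power $K$, and discard the $o(N^K)$ tuples that are not $H$-independent (Lemma \ref{lem:indep}). At a bad point, the products in \eqref{eq:L3} therefore add up to $\gg N^K$. So the bad points have measure $O(|J|N^{-2A})$.

If $s$ is not bad, at least $n/4$ indices satisfy $h_\mu(\theta_\mu(s))<1$, and for these $q(y_\mu(s)-y_\mu(t))\ge\eta^2$. The integrand in \eqref{eq:L1} is then at most $\exp(-N^\eps/16)$. Summing over $J$ and integrating in $t$ completes the proof. \qed

\section{Proof of Theorem \ref{thm:small}: small frequencies}\label{s:small}

Throughout this section $z\in\Lambda$ and $\jz=1+|z|$. The exponent in $\jz^{O(1)}$ is absolute, so such factors are at most $N^{O(\eps)}$. We have $|\Phi_0|\ll e^{-|z|^2/2}$ and $|y_\mu|,|y'_\mu|\ll\jz N^{-1/2}$. The imaginary parts of $y_\mu\xi_\mu$ and $y'_\mu\xi_\mu'$ are bounded, by \eqref{eq:trunc}. So the usual remainder bounds in Taylor's formula apply to their exponentials. Sums over $\mu$ run over $\CE^+$ unless stated otherwise.

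\subsection{The mean}
Let $\Phi(t)=\E e^{i(uF(t)+vG(t))}$. Then $\Phi=\Phi_0e^S$, with
$$S=\sum_y\big(\log\varphi(y)+y^2/2\big),$$
where $y$ runs over the $N$ numbers $y_\mu,y_\mu'$. Each summand is $O(\E\min(|y\hx|^2,|y\hx|^3)+|y|^4)$. This is $o(|y|^2)$, because $\hx^2$ is uniformly integrable. Each summand is also $-\frac i6y^3\E\hx^3+O(|y|^4\hat\kappa)$, and $|\E\hx^3|\le\hat\kappa^{1/2}$. Hence the parts $S_e,S_o$ of $S$ that are even and odd in $z$ satisfy
\begin{equation}\label{eq:S}
|S_e|+|S_o|=o(\jz^2),\qquad|S_e|\ll\jz^4\ell_4,\qquad|S_o|\ll\jz^4\sqrt{\ell_4}.
\end{equation}
Since $\E D^+=\Phi_0\int e^{S_e}\cosh S_o\,dt$, we obtain \eqref{eq:s1}.

Suppose now that $\kappa<\infty$, so that $\ell_4\ll1/N$ and $S=o(1)$. We can write
$$\sum_yy^3=N^{-3/2}\sum_{\mu\in\CE}\big(h_\mu e^{i\theta_\mu}+\tilde h_\mu e^{3i\theta_\mu}\big),$$
with amplitudes of $C^1$ norm $O(\jz^3)$. By Lemma \ref{lem:curve} and $M_2\ll N$, its norm in $L^2[0,1]$ is $O(\jz^3/N)$. Therefore
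\begin{equation}\label{eq:SL2}
\int\big(|S_e|^2+|S_o|^2\big)dt\ll\jz^8N^{-2}.
\end{equation}
Expanding $\frac12\log(\varphi(y)\varphi(-y))$ to sixth order gives
$$S_e=\frac{\hat\kappa-3}{24}\sum_yy^4+O(\jz^6\ell_6).$$
Also $y_\mu^4+y_\mu'^4$ equals $\frac34(y_\mu^2+y_\mu'^2)^2$ plus terms in $e^{\pm4i\theta_\mu}$, and the integrals of the latter are negligible by Lemma \ref{lem:curve}. Thus $\int S_e=q_0+O(\jz^6\ell_6)$. As $\ell_6\gg N^{-2}$, this and \eqref{eq:SL2} prove \eqref{eq:s3}.

\subsection{An orthogonal decomposition}
We use Hoeffding's decomposition \cite{Ho}. Put $E_\mu=e^{iY_\mu}/\E e^{iY_\mu}-1$. This is a centred function of $\zeta_\mu$, and $D=\int\Phi\prod_\mu(1+E_\mu)\,dt$. For a bounded function $\Psi$ on $[0,1]$, let
$$D_k[\Psi]=\frac1{k!}\sideset{}{^*}\sum_{\nu_1,\dots,\nu_k}\int\Psi E_{\nu_1}\cdots E_{\nu_k}\,dt,$$
where the star indicates distinct indices in $\CE^+$. Then $D-\E D=\sum_{k\ge1}D_k[\Phi]$, and the terms are orthogonal.

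Let $X=(X_\mu(t))$ be a family in which each $X_\mu(t)$ is a centred function of $\zeta_\mu$. We call $p_X(s,t)=\sum_\mu\E X_\mu(s)\overline{X_\mu(t)}$ its kernel.

\begin{lemma}\label{lem:kernel}
For any such families $X^1,\dots,X^k$,
$$\Big\|\sideset{}{^*}\sum_{\nu_1,\dots,\nu_k}\int\Psi X^1_{\nu_1}\cdots X^k_{\nu_k}\Big\|^2\le k!\iint\Psi(s)\overline{\Psi(t)}\,p_{X^1}\cdots p_{X^k}\,ds\,dt .$$
\end{lemma}

\begin{proof}
Terms with different sets of indices are orthogonal, and each set carries $k!$ terms. So the left side is at most
$$k!\sideset{}{^*}\sum_{\nu_1,\dots,\nu_k}\iint\Psi(s)\overline{\Psi(t)}\prod_j\E X^j_{\nu_j}(s)\overline{X^j_{\nu_j}(t)}\,ds\,dt.$$
Each double integral is nonnegative, even when indices are repeated, since a product of positive definite kernels is positive definite. We may therefore drop the star.
\end{proof}

Writing $p=p_E$, we deduce that for fixed $j\ge1$,
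\begin{equation}\label{eq:tail}
\sum_{k\ge j}\|D_k[\Psi]\|^2\le\iint|\Psi(s)\Psi(t)|\,|p|^je^{|p|}\,ds\,dt .
\end{equation}
The kernel of $Y$ is $\rho(s,t)=N^{-1}\sum_{\mu\in\CE}g_\mu(s)\overline{g_\mu(t)}$. It satisfies $|\rho|\le\rho(t,t)=|z|^2$. Expanding $|\rho|^{2l}$ and using Lemma \ref{lem:curve} gives $\iint|\rho|^{2l}\ll\jz^{4l}N^{-2l}M_{2l}$. By Lemma \ref{lem:sums} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:rho}
\iint|\rho|^2\ll\frac{\jz^4}N,\qquad\iint|\rho|^4\ll\frac{\jz^8}{N^2},\qquad\iint|\rho|^5\ll\frac{\jz^{10}}{N^{2+c_0/2}}.
\end{equation}
Write $E_\mu=iY_\mu+\tilde E_\mu$. Then $|\tilde E_\mu|\ll\min(|Y_\mu|,|Y_\mu|^2)+\E|Y_\mu|^2$. So $\sum_\mu\|\tilde E_\mu\|^2$ is both $O(\jz^4\ell_4)$ and $o(\jz^2)$. It follows that
\begin{equation}\label{eq:p}
|p-\rho|\ll\jz^4\sqrt{\ell_4},\qquad|p-\rho|=o(\jz^2).
\end{equation}

\subsection{Proof of \eqref{eq:s2}}
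We have
$$D_1[\Phi]=\sum_\mu\Big(i\Phi_0\int Y_\mu+i\int(\Phi-\Phi_0)Y_\mu+\int\Phi\tilde E_\mu\Big).$$
We apply Lemma \ref{lem:curve} to the first term and \eqref{eq:S} to the other two. This gives $\|D_1[\Phi]\|^2\ll\ell_4e^{-|z|^2/3}$.

For the remaining terms we use \eqref{eq:tail} with $j=2$. Where $|\rho|\le1+|z|^2/2$, the integrand is $O(|p|^2e^{-|z|^2/3})$ by \eqref{eq:S} and \eqref{eq:p}. By \eqref{eq:rho} and \eqref{eq:p}, this region contributes $O(\jz^8\ell_4e^{-|z|^2/3})$.

The complementary region has measure $O(\jz^8N^{-2})$, by \eqref{eq:rho}. There we use $|p(s,t)|\le\frac12(p(s,s)+p(t,t))$ together with
$$|\Phi(t)|^2e^{p(t,t)}\ll\prod_\mu|\E e^{iY_\mu}|^2\big(1+\|E_\mu\|^2\big)=\prod_\mu\E e^{-2\Im Y_\mu}\ll1 .$$
The first inequality holds because $\|E_\mu\|^2\ll\jz^2/N$. The last holds because $\Im Y_\mu$ is centred and bounded, with variance $O(1/N)$. So this region contributes $O(\jz^{12}N^{-2})$. The same bounds hold at $-z$, and \eqref{eq:s2} follows.

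\subsection{Proof of \eqref{eq:s4}}
Now $\kappa<\infty$, so $|p|\le|\rho|+O(\jz^4N^{-1/2})$ and $|\Phi_0|^2e^{|p|}\ll1$. Call a term \emph{negligible} if its squared norm is
$$O\big(\jz^{O(1)}(N^{-2-c_0/2}+N^{-1/2}\ell_6)\big).$$
Such terms are admissible in \eqref{eq:s4} when $\eps$ is small.

By \eqref{eq:tail}, the Cauchy--Schwarz inequality, \eqref{eq:SL2} and \eqref{eq:rho},
$$\sum_{k\ge1}\|D_k[\Phi-\Phi_0]\|^2\ll\Big(\int|e^S-1|^2\Big)\Big(\iint|p|^2\Big)^{1/2}\ll\jz^{O(1)}N^{-5/2}.$$
So we may replace $\Phi$ by $\Phi_0$. By \eqref{eq:tail} and \eqref{eq:rho}, the sum $\sum_{k\ge5}D_k[\Phi_0]$ is negligible as well.

For $k\le4$ we expand further. On $[-1,1]$, the $j$-th derivative of $x\mapsto e^{ixY_\mu}/\E e^{ixY_\mu}$ has squared norm $O(\E|Y_\mu|^{2j})$. Taylor's formula therefore gives
$$E_\mu=iY_\mu-\tfrac12W_\mu+V_\mu,\qquad W_\mu=Y_\mu^2-\E Y_\mu^2,$$
where $V_\mu$ is centred and $\|V_\mu\|^2\ll\E|Y_\mu|^6$. The part of $V_\mu$ that is even in $z$ has squared norm $O(\E|Y_\mu|^8)$. In particular
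$$|p_W|\ll\jz^4/N,\qquad|p_V|\ll\jz^6\ell_6.$$
We insert this expansion into $D_1[\Phi_0],\dots,D_4[\Phi_0]$ and apply Lemma \ref{lem:kernel} and \eqref{eq:rho}. Only the part that is even in $z$ enters $D^+$.

Products that contain $V$ and at least one other factor are negligible. The even part of the term with $V$ alone has squared norm $O(|\Phi_0|^2\jz^8\ell_8)$, which accounts for the first term in \eqref{eq:s4}.

Consider the products of $i$ factors $Y$ and $j$ factors $W$, where $i+j\le4$. Those with $i$ odd are odd in $z$. Those with $i$ even and $i+2j\ge6$ have squared norm $O(\jz^{O(1)}N^{-3})$. We are left with
$$(i,j)=(2,0),\ (0,1),\ (0,2),\ (2,1),\ (4,0).$$
The case $(2,0)$ gives the second term of $\Phi_0q_1$. For the others, note that by \eqref{eq:Y} and $\E\zeta_\mu^2=0$,
$$W_\mu=W_\mu^0+W_\mu^1,\qquad W_\mu^1=\frac{\zeta_\mu^2g_\mu^2+\zeta_{-\mu}^2g_{-\mu}^2}{2N}.$$
The sum $\sum_\mu\int W_\mu^1$ is negligible by Lemma \ref{lem:curve}. So $(0,1)$ gives the first term of $\Phi_0q_1$.

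In the last three cases, each integrated product is a sum of $O(1)$ terms
$$N^{-2}X\int h\,e^{i(\theta_{\nu_1}+\dots+\theta_{\nu_4})}dt,\qquad\|X\|\ll1,\quad\|h\|_{C^1}\ll\jz^4 .$$
A factor $Y_\mu$ supplies one frequency $\pm\mu$ to the quadruple $(\nu_1,\dots,\nu_4)$. A factor $W_\mu^1$ supplies $\pm(\mu,\mu)$, and $W_\mu^0$ supplies $(\mu,-\mu)$. Terms with different sets of indices are orthogonal, and each quadruple occurs $O(1)$ times. Since the indices are distinct, Lemma \ref{lem:sums} shows that $\nu_1+\dots+\nu_4=0$ only for the products $W^0_\mu W^0_\nu$. These give the third term of $\Phi_0q_1$. All other terms together have squared norm $O(\jz^8N^{-4}M_4^*)$, which is negligible. \qed

\section{Proof of Lemmas \ref{lem:sums} and \ref{lem:indep}: lattice points for every $m$}\label{s:lattice}

Let $\CQ$ be the set of primes $p\equiv1\pmod4$ that divide $m$. Write $p=\pi_p\bar\pi_p$ and $p^{r_p}\|m$, and put $m_0=\prod_{p\in\CQ}p^{r_p}$. There is a Gaussian integer $\nu_0$ with $|\nu_0|^2=m/m_0$ such that the points of $\CE$ are, without repetition,
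$$\nu=i^j\nu_0\prod_{p\in\CQ}\pi_p^{e_p(\nu)}\bar\pi_p^{\,r_p-e_p(\nu)},\qquad0\le j\le3,\quad0\le e_p(\nu)\le r_p .$$
Thus $N=4\prod(r_p+1)$, $2^{|\CQ|}\le N$, and $\log N=o(\log m_0)$. For fixed $C$ and $\eps$,
\begin{equation}\label{eq:smooth}
\#\{k\le N^C:\text{all prime factors of }k\text{ lie in }\CQ\}\ll N^\eps .
\end{equation}
Indeed, for small $\delta>0$ the left side is at most $N^{C\delta}\prod_{p\in\CQ}(1-p^{-\delta})^{-1}\ll_\delta N^{C\delta}2^{\delta|\CQ|}$.

Below we exploit common divisors of lattice points, an idea of Cilleruelo and C\'ordoba \cite{CC} that also underlies parts of \cite{BB}.

\subsection{Independent tuples}
Let $H=N^C$ and choose $\nu_1,\dots,\nu_K\in\CE$ uniformly at random. The exponents $e_p(\nu_j)$ are then independent and uniformly distributed. Put $x_p=\min_je_p(\nu_j)$. For $I\subset\{1,\dots,K\}$ with $|I|\ge2$, let $x_p^I$ be the difference between the two smallest of the numbers $e_p(\nu_j)$, $j\in I$.

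Each of these variables is non-constant, and its atoms have mass at most $K^2/(r_p+1)$. So its atoms have mass at most $(r_p+1)^{-c_K}$ for some $c_K>0$. By independence in $p$ and \eqref{eq:smooth}, with probability $1-O(N^{\eps-c_K})$ all the products $\prod p^{x_p}$ and $\prod p^{x_p^I}$ exceed $H^{2K}$. We show that the tuple is then $H$-independent.

Suppose that $\sum_{j\in I}k_j\nu_j=0$ with $0<|k_j|\le H$, so that $|I|\ge2$. If $j\in I$ has the smallest $e_p(\nu_j)$, then $\pi_p^{x_p^I}$ divides $k_j$, and hence so does $p^{x_p^I}$. Thus $\prod p^{x_p^I}\le H^K$, a contradiction. Every nontrivial combination $\sum k_j\nu_j$ is therefore a nonzero multiple of $\prod\pi_p^{x_p}$, whose modulus exceeds $H$. This proves Lemma \ref{lem:indep}. \qed

\subsection{Pairs}
Let $R=N^C$, with $C$ fixed and large. We claim that there are $O(N^\eps)$ pairs with $0<|\mu-\nu|\le R$; compare the estimate of $\sum|\mu-\nu|^{-1}$ in \cite{RW}.

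Write $\mu-\nu=jx$, with $j\ge1$ and $x\in\Z^2$ primitive. As $\mu+\nu$ is orthogonal to $x$, we have $\mu+\nu=ilx$ with $l\in\Z$, and
$$4m=(j^2+l^2)|x|^2.$$
Since $x$ is primitive, $|x|^2$ or $|x|^2/2$ is composed of primes from $\CQ$. By \eqref{eq:smooth} and the divisor bound there are $O(N^\eps)$ choices of $x$. Given $x$, the square $l^2$ lies within $R^2$ of $4m/|x|^2\ge\lambda$, which determines it. The claim follows, and with it $M_2^*\ll N^\eps$ and $M_2\ll N$.

\subsection{Short arcs}
We claim that
\begin{equation}\label{eq:arc}
\text{a disc of radius }Rm^{1/4}\text{ contains }O(N^\eps)\text{ points of }\CE .
\end{equation}
For distinct $\mu,\nu$ in such a disc, the inequality $|\mu-\nu|\ge|\gcd(\mu,\nu)|$ gives
$$\partial(\mu,\nu):=\sum_p|e_p(\mu)-e_p(\nu)|\log p\ge\log\frac m{|\mu-\nu|^2}\ge\Big(\frac12-o(1)\Big)\log m_0 .$$
Let $\CQ'$ consist of the $\lceil\eps|\CQ|\rceil$ primes with the largest weights $r_p\log p$. Their total weight is at least $\eps\log m_0$. Sort the points of the disc into at most $2N^\eps$ classes, according to which $p\in\CQ'$ satisfy $e_p\le r_p/2$.

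Two iid variables with values in an interval of length $l$ differ on average by at most $l/2$. So if $\mu,\nu$ are drawn independently from a class of size $M$,
$$\Big(1-\frac1M\Big)\Big(\frac12-o(1)\Big)\log m_0\le\E\,\partial(\mu,\nu)\le\Big(\frac12-\frac\eps4\Big)\log m_0 .$$
Hence $M\ll1/\eps$, which proves \eqref{eq:arc}.

\subsection{Quadruples and sextuples}
Let $S_k(x)$ be the number of $k$-tuples in $\CE$ with sum $x$. If $\nu_1+\dots+\nu_4=x$, then in $\Z[i]$
$$(\nu_1+\nu_2)(\nu_1+\nu_3)(\nu_1+\nu_4)=\nu_1^2x+\nu_1\nu_2\nu_3\nu_4\,\bar x/m .$$
For $x=0$ this gives the well-known last assertion of Lemma \ref{lem:sums}, so $S_4(0)\le3N^2$.

Suppose that $|x|\le R$. The three factors on the left add up to $2\nu_1+x$, so one of them has modulus $\gg\sqrt m$. Their product has modulus at most $2mR$. Hence, after relabelling, $|\nu_1+\nu_2|\ll R^{1/2}m^{1/4}$. By \eqref{eq:arc} there are $O(N^{1+\eps})$ such pairs $(\nu_1,\nu_2)$. Given this pair and $\nu_3$, there are at most two choices of $\nu_4$ with $|x|\le R$, by \eqref{eq:jarnik}. If instead $x\ne0$ is prescribed, the pair determines $\{\nu_3,\nu_4\}$ unless $\nu_1+\nu_2=x$, and that case gives $O(N)$ quadruples. Therefore
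\begin{equation}\label{eq:four}
\sum_{|x|\le R}S_4(x)\ll N^{2+\eps},\qquad S_4(x)\ll N^{1+\eps}\quad(0<|x|\le R).
\end{equation}

The first bound holds for discs of radius $R$ with any centre. To see this, tile the plane by squares $Q$ of side $R$, and let $f(Q)$ count the pairs with sum in $Q$. By the Cauchy--Schwarz inequality, the number of quadruples with sum in a given disc is
$$\ll\sum_Qf(Q)^2\le\sum_{|x|\le2R}S_4(x).$$
Consequently $\sum_{|x|\le R}S_6(x)\ll N^{4+\eps}$. We also have $S_6(x)\le S_6(0)$ by Cauchy--Schwarz, and the theorem of Bombieri and Bourgain \cite{BB} states that $S_6(0)\ll N^{7/2}$ for all $m$. Splitting the sums at $|x|=N^{1/8}$ and at $|x|=R=N^{6/a}$, we get
$$M_4^*\ll N^{5/4+\eps}+N^{2+\eps-a/8},\qquad M_6\ll N^{15/4}+N^{4+\eps-a/8}.$$
This completes the proof of Lemma \ref{lem:sums}. \qed

\section{From the Fourier transform to the number of intersections}\label{s:kac}

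Let $\delta=N^{-12}$, and let $k_\delta$ be the centred gaussian density of variance $\delta^2$. Following Kac \cite{Kac}, we approximate $\CZ$ by $\CZ_\delta=\int k_\delta(F)|F'|\,dt$. The next proof uses a stability argument in the spirit of \cite{NS,Ng}.

\begin{lemma}\label{lem:smooth}
We have $\|\CZ_\delta-\CZ\|\ll\lambda N^{-3}$.
\end{lemma}

\begin{proof}
Both counts are zero when all coefficients vanish, so we exclude that case. Let $\CZ(y)$ be the number of solutions of $F=y$. Then $\CZ_\delta=\int_\R k_\delta(y)\CZ(y)\,dy$, and $\CZ(y)\ll\lambda$ by Theorem \ref{thm:det}. It thus suffices to show that $\E|\CZ_\delta-\CZ|\ll\lambda N^{-6}$.

Let $\eta=N^{-11}$. Split $[0,1]$ into equal intervals of length between $1/2\lambda$ and $1/\lambda$. Call an interval unstable if it contains a point where $|F|,|G|\le\eta$, and let $B$ be the number of unstable intervals. Since $|F'|,|G'|\ll\lambda N$, each of them contains a subinterval of length $\gg\eta/\lambda N$ on which $|F|,|G|\le2\eta$. Majorize the indicator function of $[-2\eta,2\eta]^2$ by a multiple of a product of Fej\'er kernels. Using Theorem \ref{thm:large} for $|z|\ge N$, we find
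$$\E B\ll\frac{\lambda N}\eta\cdot\eta^2\int_{z\in\R^2,\ |z|\le1/\eta}|\E D(z)|\,dz\ll\lambda N^3\eta .$$

The stable intervals form at most $B+1$ runs. Within a run, $F$ is strictly monotone on each component of $\{|F|\le\eta\}$. It maps the component onto $[-\eta,\eta]$ unless the component contains an endpoint of the run. So for $|y|\le\eta$, the equations $F=y$ and $F=0$ have the same number of solutions in the run, up to an error of $2$. On the unstable intervals we apply Theorem \ref{thm:det} with $A=6$. This gives
$$|\CZ(y)-\CZ(0)|\ll N^2(B+1)+\lambda N^{-6}\qquad(|y|\le\eta).$$
Finally, the mass of $k_\delta$ outside $[-\eta,\eta]$ is $O(e^{-N^2/2})$.
\end{proof}

For a function $R(u,v)$, write $R^\sharp(u,v)=R(u,0)-\frac12R(u,v)-\frac12R(u,-v)$ and
$$\CK[R]=\frac1{2\pi}\int_\R\int_\R e^{-\delta^2u^2/2}\,\frac{R^\sharp(u,v)}{v^2}\,dv\,du .$$
We have $|F'|=\pi\sqrt{2m}\,|G|$ and $\pi|y|=\int_\R(1-\cos vy)v^{-2}dv$. Hence
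\begin{equation}\label{eq:kac}
\CZ_\delta=\sqrt{2m}\,\CK[D^+].
\end{equation}

\begin{lemma}\label{lem:transfer}
Let $R$ be $\E D^+-\Phi_0q$ or $D^+-\E D^+-\Phi_0q$. Here $q$ is a polynomial in $u,v$ of degree at most $4$, whose coefficients may be random and have norm $O(1)$. If $\|R(z)\|\le r_1e^{-|z|^2/10}+r_2$ on $\Lambda$, then
$$\|\CK[R]\|\ll r_1+Tr_2+N^{-3}.$$
\end{lemma}

\begin{proof}
For real $z$ we have $\|R^\sharp\|\ll\min(1,N^2v^2)$, since $|G|\ll N$. So the region where $|u|\ge N^{13}$ or $|v|\ge N^{20}$ contributes $O(N^{-3})$. Outside this region, Theorem \ref{thm:large} gives $\|R(z)\|\ll N^{-40}$ whenever $|z|\ge T/2$. For $|u|\ge T/2$ we therefore have $\|R^\sharp\|\ll\min(N^{-40},N^2v^2)$, and this range also contributes $O(N^{-3})$.

For $|u|\le T/2$ we have
$$\|R^\sharp(u,v)\|\ll\min(1,v^2)\big(r_1e^{-u^2/10}+r_2+N^{-40}\big).$$
This is immediate when $|v|\ge1$. When $|v|\le1$ it follows from Cauchy's estimate on the complex disc $|v|\le2$. Integrating completes the proof.
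\end{proof}

Direct integration gives $\CK[e^{-(xu^2+yv^2)/2}]=\sqrt{y/(x+\delta^2)}$. We differentiate at $x=y=1$. Up to an error $O(\delta^2)$, the functional $q\mapsto\CK[\Phi_0q]$ takes the values
$$1,\ 1,\ -1,\ 3,\ -1,\ -1\qquad\text{on}\qquad1,\ u^2,\ v^2,\ u^4,\ u^2v^2,\ v^4,$$
and it vanishes on $uv$. To the same accuracy it therefore sends
$$u^2+v^2w_\mu^2\mapsto-\beta_\mu,\qquad(u^2+v^2w_\mu^2)(u^2+v^2w_\nu^2)\mapsto-2\beta_\mu-2\beta_\nu-\beta_\mu\beta_\nu .$$
Writing $Y_\mu=uF_\mu+vG_\mu$, it also sends $Y_\mu Y_\nu$ to $F_\mu F_\nu-G_\mu G_\nu$. Recalling that $\sum\beta_\mu=0$, we obtain
\begin{equation}\label{eq:Kq}
\CK[\Phi_0q_0]=-\frac{(\hat\kappa-3)\alpha_m}{16N}+O(\delta^2),\qquad\|\CK[\Phi_0q_1]-(\CL+\CP+\CU)\|\ll\delta^2
\end{equation}
when $\kappa<\infty$.

\section{Proof of the main theorems}\label{s:main}

We return to the original coefficients, and mark with a hat the quantities formed from the truncated ones. Put $X=\CZ/\sqrt{2m}-1$. By Theorem \ref{thm:det}, both $X$ and $\hat X$ are bounded. By Section \ref{ss:trunc}, $\P(X\ne\hat X)\ll d$.

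\begin{proof}[Proof of Theorem \ref{thm:A}]
Combine \eqref{eq:kac}, Lemmas \ref{lem:smooth} and \ref{lem:transfer}, and the bounds \eqref{eq:s1} and \eqref{eq:s2}. We get $|\E\hat X|+\E\hat X^2\ll\ell_4$. Since $d\le\ell_4$, the same holds for $X$. As $X$ is bounded, $(1+X)^k=1+kX+O(X^2)$, and hence $\E\CZ^k=(2m)^{k/2}(1+O(\ell_4))$. For gaussian coefficients this error is $O(1/N)$, which is $O(\ell_4)$ for any $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp} and of \eqref{eq:mean}]
Let $d_4=\E\xi^4\mathbf 1_{|\xi|>\sqrt N}$. The construction of $\hx$ gives
$$d+\|\hx-\xi\|^2\ll d_4/N,\qquad|\hat\kappa-\kappa|+\|\hx^2-\xi^2\|^2\ll d_4 .$$
By orthogonality, each of $\CL,\CU,\CP$ therefore differs from its truncated version by a term of squared norm $O(d_4/N)$. We now argue as before, using \eqref{eq:s3}, \eqref{eq:s4} and \eqref{eq:Kq}. For small $\eps$ we obtain
\begin{align*}
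\E X&=-\frac{(\kappa-3)\alpha_m}{16N}+O(\ell_6+d_4/N),\\
\E\CR^2&\ll\ell_8+N^{-1/3}\ell_6+N^{-2-c_0/5}+d_4/N .
\end{align*}
If $\kappa<\infty$, then $\ell_6$, $\ell_8$ and $d_4/N$ are $o(1/N)$ by dominated convergence. If $\E\xi^6<\infty$, then $\ell_6\ll N^{-2}$, while $\ell_8$ and $d_4/N$ are $o(N^{-2})$. If $\E\xi^8<\infty$, the last two are $O(N^{-3})$. This proves Theorem \ref{thm:exp} and both forms of \eqref{eq:mean}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:B} and \ref{thm:C}]
By independence, and since $\E\zeta_\mu^2=0$ and $\E|\zeta_\mu|^2=2$,
\begin{gather*}
\E\CL^2=\frac{(\kappa-1)\sigma_m}{4N},\qquad\E\CP^2=\frac{\Pi_m}{2N^2},\\
\E\,\CU^2=\frac{(\kappa-1)^2}{32N^2}\big(\omega_m+O(\sqrt{\sigma_m}+1/N)\big).
\end{gather*}
Here $\Pi_m\ll M_2^*\ll N^\eps$. The variable $\CL$ is orthogonal to $\CU$ and $\CP$. Matching pairs of indices gives $|\E\,\CU\CP|\ll N^{-3}M_2^*$. With $v_m=\E(\CL+\CU+\CP)^2$, we have
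\begin{equation}\label{eq:final}
\frac{\Var\CZ}{2m}=v_m+O\big(\sqrt{v_m}\,\|\CR\|+\|\CR\|^2\big).
\end{equation}
By Theorem \ref{thm:exp}, this gives both forms of \eqref{eq:var}.

We also have $\|X-\CL\|^2=o(1/N)$. The variable $\sqrt N\CL$ is a normalized sum of iid centred variables of finite variance, with bounded weights. The central limit theorem therefore follows from Lindeberg's theorem. For the same reason $N\CL^2$ is uniformly integrable, and hence so is $NX^2$. Since $X$ is bounded and tends to $0$ in probability, $\E|X|^3=o(1/N)$. Thus
$$\E(1+X)^k=1+k\,\E X+\binom k2\E X^2+o(1/N).$$
Inserting \eqref{eq:mean} and \eqref{eq:var}, and subtracting the case $\kappa=3$, gives \eqref{eq:mom}. This proves Theorem \ref{thm:B}.

Now let $\E\xi^6<\infty$, so that $\|\CR\|=o(1/N)$. If $\kappa>1$, then $\omega_m\gg1$ and $\sqrt{\sigma_m}N^{-2}=o(\sigma_m/N+N^{-2})$. Hence $2mv_m$ is asymptotic to the right side of Theorem \ref{thm:C}(i), and $v_m\gg N^{-2}$. So (i) follows from \eqref{eq:final}.

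In case (ii), $\CL=0$ and $N(\CP+\CR)\to0$ in $L^2$. With $X_m=n^{-1/2}\sum_{\CE^+}\chi_\mu\Be_\mu$ we have
$$N\CU=\frac14\Big(\frac1n\sum_{\mu\in\CE^+}\chi_\mu^2\langle\Gamma\Be_\mu,\Be_\mu\rangle-\langle\Gamma X_m,X_m\rangle\Big).$$
The average tends to $\frac{\kappa-1}2\tr(\Gamma\Sigma)$ in probability. The vector $X_m$ tends in law to a centred gaussian vector with covariance $\frac{\kappa-1}2\Sigma$. This proves (ii).

In case (iii), all $\chi_\mu$ vanish, so $v_m=\Pi_m/2N^2$. We conclude by \eqref{eq:final} and the last part of Theorem \ref{thm:exp}.
\end{proof}

We end with two remarks on sharpness.

\begin{remark}\label{rem:bern}\rm
Let $\gamma(t)=\frac1{2\pi}(\sin2\pi t,-\cos2\pi t)$ and $m=k^2+1$. Choosing $k$ with $5^j\mid k^2+1$ and letting $j\to\infty$ gives $N\to\infty$. For $\mu=(k,1)$ and $\nu=(k,-1)$,
$$I_{\mu\nu}\to\frac1{2\pi}\int_0^{2\pi}\cos(2\psi)\,e^{-2i\cos\psi}d\psi=-J_2(2)\ne0 ,$$
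where $J_2$ is the Bessel function. Along this sequence, $\Var\CZ\gg m/N^2$ for Bernoulli coefficients.
\end{remark}

\begin{remark}\label{rem:heavy}\rm
Suppose that $\gamma'$ stays within angle $1/100$ of the horizontal axis, and that at least $N/100$ points of $\CE$ lie within angle $1/10$ of that axis. The latter holds for almost all $m$ \cite{EH}. Take such a point $\mu\in\CE^+$, and condition on a value of $\zeta_\mu$ with $|\xi_\mu|>100\sqrt N$.

The terms $\pm\mu$ in \eqref{eq:F} then form a wave of amplitude at least $100$, with at least $1.98\sqrt m-1$ extrema of alternating sign. The rest of $F$ has variance at most $1$. By the inequalities of Chebyshev and Markov, $\CZ\ge1.9\sqrt m$ with conditional probability at least $0.9$. These events become disjoint for different $\mu$ once we discard the event that another $|\xi_\nu|$ exceeds $100\sqrt N$, which has probability $o(1)$. Hence
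$$\E(\CZ-\sqrt{2m})^2\gg mN\,\P(|\xi|>100\sqrt N).$$
If $\P(|\xi|>x)\asymp x^{-p}$ with $2<p<4$, the right side is $\asymp m\ell_4$. So the error in Theorem \ref{thm:A} is attained for $k=1$ or $k=2$. If $\P(|\xi|>x)\asymp(x\log x)^{-2}$, no power of $N$ can be saved for both of these moments.
\end{remark}

\end{document}
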